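# A velocity gap and the threshold for finger competition without surface tension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time behavior of every logarithmic solution of the zero surface tension Saffman-Taylor problem that exists for all time, with any number of singularities and any complex weights. Each finger either advances at the leading velocity $U$ or falls infinitely far behind $Ut/2$. For positive weights we obtain the velocity of every finger in closed form, and find that all ratios between $0$ and $1/2$ occur. We also give the basins of attraction explicitly. A reflection argument then bounds the losing fingers at all times. It shows that they can gain an arbitrarily large lead on the mean interface, from a compact set of initial conditions, if and only if the filling fraction is below $1/2$.

---

When air drives a viscous fluid along a Hele-Shaw channel, many fingers form and only one remains [1]. Surface tension selects the width of that finger [2], and it can also alter the evolution by a finite amount in a finite time [3]. To decide which parts of the competition are due to surface tension, one must know what happens without it. The natural testing ground is the class of exact logarithmic solutions of Howison [4] and of Mineev-Weinstein and Dawson [5].

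Magdaleno and Casademunt [6] analyzed the subclass with two logarithms of equal weight and mirror symmetry. They found that the single finger attracts only part of phase space, and that on the separatrix a second finger advances at one third of the leading velocity. Near this separatrix a growing finger can be eliminated when the filling fraction $\lambda$ is below $1/3$. Pauné, Magdaleno and Casademunt [7] extended the dynamical systems analysis to further families of solutions.

For arbitrarily many logarithms, Mineev-Weinstein and Kupervasser [8] and Feigenbaum, Procaccia and Davidovich [9] gave asymptotic arguments that the singularities gather in groups, and that generic complex weights leave a single finger. These arguments concern the final steady shape. They do not resolve the separatrices, where distinct groups approach one another on a hierarchy of exponentially small scales. We know of no determination of the finger velocities on general separatrices, or of the competition threshold beyond low-dimensional models.

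In this letter we treat every trajectory that remains regular, with no assumption of symmetry or genericity. Our approach is to define the groups through hyperbolic distances, which are monotone in time, and to find their separations from a virial identity. The ratio $1/3$ of Ref. [6] turns out to be one point of a spectrum that ends at $1/2$.

We take period $2\pi$ in $y$ and unit velocity at $x=+\infty$. In the laboratory frame, the map $z=f(\zeta,t)$ from the half-plane $\operatorname{Re}\zeta>0$ onto the viscous fluid obeys

$$\operatorname{Re}\,(f'^{*}\,\partial_t f)=1\qquad\text{on }\operatorname{Re}\zeta=0. \tag{1}$$

The logarithmic solutions are

$$f=\zeta+\tau(t)+\sum_{k=1}^N\gamma_k L(\zeta+\zeta_k^*(t)),\qquad L(s)=\ln(1-e^{-s}). \tag{2}$$

Here $\tau$ is real, $N\ge1$, and the weights $\gamma_k$ are nonzero complex constants. The points $\zeta_k=\epsilon_k+i\theta_k$, which label the singularities, have $\epsilon_k>0$ and are distinct modulo $2\pi i$. We call a solution *global* if, for all $t\ge0$, $f$ is one-to-one and $f'\ne0$ on the closed half-plane. We write

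$$\Gamma=\sum_k\gamma_k=Me^{i\phi},\qquad \lambda=1-\frac{M}{2\cos\phi},\qquad U=\frac1\lambda .$$

The *positive class* consists of the solutions with all $\gamma_k>0$ and $\Gamma=2(1-\lambda)<2$. It contains the model of Ref. [6]. As recalled below, its members are global and their interfaces are graphs $x=h(y,t)$. For any weights, the points $\beta_j=f(\zeta_j,t)$ are constants of motion.

Our central result is the following.

**(A)** *For every global solution, $\operatorname{Re}\Gamma>0$ and $0<\lambda<1$. The singularities split into $n\le N$ groups per period, called fjords, whose total weights are $m_ae^{i\phi}$ with $m_a>0$. For large $t$, the interface consists of fjord bottoms, on which $x$ stays bounded, alternating with fingers. The finger between fjords $a$ and $a+1$ has a single tip, at $x=X_a(t)\to\infty$, and an asymptotic width $w_a\ge0$. The widths in one period add up to $2\pi\lambda\cos\phi$, and*

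$$X_a=Ut+O(1)\ \text{ if } w_a>0,\qquad X_a-\tfrac12Ut\to-\infty\ \text{ if } w_a=0. \tag{3}$$

We call a finger *thin* if $w_a=0$. A *run* is a set of consecutive fjords, and a *block* is a maximal run separated only by thin fingers. The centroid of fjord $a$ is

$$\kappa_a+i\vartheta_a=\sum_{j\in a}\gamma_j^*\zeta_j\Big/\sum_{j\in a}\gamma_j^* . \tag{4}$$

The fjord is *tapered* if $\kappa_a\ge c\max_{j\in a}\epsilon_j$ for some $c>0$ and all large $t$. This holds whenever its weights have a common argument, and so throughout the positive class.

**(B)** *Let finger $a$ be thin, in a block $I_0$ of tapered fjords. Starting at $i=0$, choose a fjord $p_i$ of largest weight in $I_i$. If $p_i\in\{a,a+1\}$, stop and set $r=i$. Otherwise let $I_{i+1}$ be the maximal run in $I_i\setminus\{p_i\}$ that contains $a$ and $a+1$. With $g_i=m_{p_i}$ and $M_i=\sum_{b\in I_i}m_b$,*

$$X_a=\rho_aUt+O(1),\qquad \rho_a=\frac{g_r}{g_0+M_0}\prod_{i=1}^r\frac{g_{i-1}+M_i}{g_i+M_i}. \tag{5}$$

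*For every $\lambda\in(0,1)$, every ratio in $(0,1/2)$ occurs in the positive class.*

A block of $k$ equal fjords thus has $\rho=1/(k+1)$, and $k=2$ is the saddle of Ref. [6]. Weights in the proportion $1:1:2$ give two thin fingers, with ratios $2/9$ and $1/3$.

In the positive class the outcome can be read from the initial condition. Put $Y_j=\operatorname{Im}\beta_j$, include all translates by $2\pi$, and number them periodically in nondecreasing order. Let $\langle Y\rangle_{p,q}$ be the mean of $Y_p,\dots,Y_q$ with weights $\gamma_p,\dots,\gamma_q$, and define

$$W_j=\min_{p\le j<q}\Big[\langle Y\rangle_{j+1,q}-\langle Y\rangle_{p,j}-\frac\pi2\sum_{k=p}^q\gamma_k\Big]. \tag{6}$$

**(C)** *In the positive class, singularities $j$ and $j+1$ end in the same fjord if $W_j<0$. Otherwise a finger of asymptotic width $W_j$ separates them. Fjord $a$ fills the strip $|y-y_a|\le\pi m_a/2$, where $y_a$ is the weighted mean of its $Y_j$. That is, $h(y,t)$ stays bounded for each $y$ interior to a strip, and $h=Ut+O(1)$ for each $y$ outside all strips. If the $N$ ordinates are independent and uniform modulo $2\pi$, then $n$ fingers survive with probability*

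$$\binom{N-1}{n-1}\lambda^{n-1}(1-\lambda)^{N-n}. \tag{7}$$

In Ref. [6], a finger of finite width counts as growing when it outruns the mean interface $\bar h(t)=\bar h(0)+t$. We measure this in integrated form, by the lead $h-\bar h$. All losing fingers, whether thin or eventually frozen, lie in the closed strips.

**(D)** *In the positive class, let $x_0=\max_j\operatorname{Re}\beta_j$ and $h_{\max}=\max_yh$. For all $t\ge0$ and all $y$ in the closed strips,*

$$h(y,t)\le\frac{x_0+h_{\max}(t)}2+\frac{\pi(1-\lambda)}{\sqrt{2\lambda}},\qquad h_{\max}(t)\le h_{\max}(0)+Ut. \tag{8}$$

*For $\lambda\ge1/2$ the lead of a losing finger is therefore bounded above, uniformly in time and on compact sets of initial conditions. For each $\lambda<1/2$ there is an initial condition with $N=2$ such that, in any neighborhood of it, some solutions have a second finger that gains an arbitrarily large lead and is then eliminated.*

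We start the proofs by recalling the conservation laws [5,8,9]. Let $\tilde f(\zeta)=f(-\zeta^*)^*$. Equation (1) reads $f'\partial_t\tilde f-\tilde f'\partial_tf=2$, which is an identity between rational functions of $e^{-\zeta}$. Its residue at $\zeta_j$ gives $\dot\beta_j=0$, and its limit at $+\infty$ gives

$$(2-\Gamma^*)\tau-\sum_k\gamma_k^*\zeta_k=2t+\text{const}. \tag{9}$$

Adding the constant $\sum_j\gamma_j^*\beta_j$ and expanding the logarithms, we get

$$2\tau-\sum_{\nu\ge1}\frac1\nu\Big|\sum_j\gamma_j^*e^{-\nu\zeta_j}\Big|^2=2t+\text{const}.$$

Hence $\tau\to\infty$ on a global solution.

The function $P=\partial_tf/f'$ is bounded and analytic in the half-plane, with $\operatorname{Re}P=|f'|^{-2}$ on the axis. Thus $\operatorname{Re}P>0$, the fluid domain shrinks, and $\dot\zeta_j=-P(\zeta_j)$. Each $\epsilon_j$ decreases. Its limit is zero, since otherwise $\operatorname{Re}\beta_j-\tau$ would stay bounded.

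In the positive class, $\operatorname{Re}L'>-1/2$ gives $\operatorname{Re}f'>\lambda$. So $f$ is one-to-one and the interface is a graph, whatever the $\zeta_j$. To construct the solution, define $P$ by its real part $|f'|^{-2}$ on the axis, with $P(\infty)$ real, and solve $\dot\zeta_j=-P(\zeta_j)$, $\dot\tau=P(\infty)$. The continuation

$$f'P=2/f'(-\zeta^*)^*-f'(\zeta)P(-\zeta^*)^*$$

to the left half-plane has the same poles and residues as $\partial_tf$. Both functions are bounded at $-\infty$ and they agree at $+\infty$, so they coincide and (1) holds. The $\zeta_j$ follow a common flow and cannot collide. On a finite time interval (9) bounds $\tau$, and the constancy of $\operatorname{Re}\beta_j$ then keeps $\epsilon_j$ away from zero. The solution is therefore global.

We now construct the fjords of an arbitrary global solution. The symbols $\lesssim$ and $\asymp$ denote inequality and equality up to positive factors independent of large $t$. Put

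$$d(\zeta,\zeta')=|1-e^{-\zeta-\zeta'^*}|\asymp\operatorname{Re}(\zeta+\zeta')+\operatorname{dist}\big(\operatorname{Im}(\zeta-\zeta'),2\pi\mathbb Z\big).$$

For bounded real parts, $d$ obeys the triangle inequality up to a constant factor.

The hyperbolic distance between $\zeta_j$ and $\zeta_k$ equals that between the fixed points $\beta_j$ and $\beta_k$ in the shrinking fluid domain. By the Schwarz-Pick lemma it is nondecreasing. We put two points, translates included, in the same *cluster* if this distance stays bounded. Let $\Gamma_C$ be the total weight of a cluster $C$, and let $\zeta_C=\epsilon_C+i\theta_C$ be one of its points. For $k\in C$ we have $\epsilon_k\asymp\epsilon_C$ and $d(\zeta,\zeta_k)\asymp d(\zeta,\zeta_C)$. Since $|\operatorname{Im}L|<\pi/2$, it follows that

$$\operatorname{Re}f(\zeta)=\tau+\sum_C\operatorname{Re}\Gamma_C\,\ln d(\zeta,\zeta_C)+O(1), \tag{10}$$

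uniformly for $0\le\operatorname{Re}\zeta\le1$. Unrestricted sums over clusters or fjords run over one period.

We claim that the nonzero $\Gamma_C$ have positive real parts and a common argument. We also claim that two distinct clusters of nonzero weight in one period satisfy

$$d(\zeta_C,\zeta_{C'})/(\epsilon_C+\epsilon_{C'})\to\infty. \tag{11}$$

To see this, take any sequence of times tending to infinity. Pass to a subsequence on which each $(\zeta_k-i\theta_C)/\epsilon_C$, formed with the nearest translate of $\zeta_k$, tends to a finite limit $s_k$ or to infinity. The rescaled map $f(i\theta_C+\epsilon_Cs)$ has a fixed value at $s=1$, and its derivative converges. The map therefore tends, locally uniformly in $\operatorname{Re}s>0$, to

$$G_C(s)=\text{const}+\sum_{s_k\text{ finite}}\gamma_k\ln(s+s_k^*).$$

The $s_k$ with positive real part are exactly those of $C$. They are distinct, because hyperbolic distances do not decrease. So $G_C$ is nonconstant, and it is one-to-one by Hurwitz's theorem.

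The image of $G_C$ lies in the initial fluid domain, so $\operatorname{Re}G_C$ is bounded below. The images belonging to different clusters, translates included, are disjoint. Indeed, by Hurwitz's theorem a common point would stay at bounded hyperbolic distance from the $\beta_j$ of both clusters.

Say that $C'\neq C$ lies *under* $C$ if its points have finite limits in the scale of $C$. They then share one imaginary limit, and $\epsilon_{C'}/\epsilon_C\to0$. This relation has no cycles, so we may assume by induction that every cluster under $C$ has either zero weight or a weight with positive real part. If one of these weights were nonzero, $\operatorname{Re}G_C$ would tend to $-\infty$ at the corresponding boundary point. Hence they all vanish, and

$$G_C=\Gamma_C\ln s+\text{const}+O(1/s).$$

If $\Gamma_C\ne0$, Rouché's theorem in the variable $\ln s$ shows that the image contains a ray of direction $\Gamma_C$. This ray cannot point backward, and it cannot be vertical because it would overlap its translates. Thus $\operatorname{Re}\Gamma_C>0$, which closes the induction. If two such rays had different directions, one would cross a translate of the other, so the arguments agree. Finally, if (11) failed along some sequence, one of the two clusters would lie under the other. This proves the claims.

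Clusters of zero weight are not excluded, but they stay attached to the others. Since $\tau\to\infty$, Eq. (10) at any $\zeta_j$ shows that some cluster has nonzero weight. Let $C$ be the one that minimizes $d(\zeta_j,\zeta_C)$. Subtracting (10) at $\zeta_C$ from (10) at $\zeta_j$ gives

$$\sum_{C'}\operatorname{Re}\Gamma_{C'}\ln\frac{d(\zeta_j,\zeta_{C'})}{d(\zeta_C,\zeta_{C'})}=O(1).$$

By the triangle inequality every term is bounded below, so every term is bounded. The term $C'=C$ yields $d(\zeta_j,\zeta_C)\lesssim\epsilon_C$. By (11) and continuity in time, $C$ and its relevant translate are the same for all large $t$.

A fjord is a cluster of nonzero weight together with the points so attached to it. We write $\zeta_a$ and $\epsilon_a$ for the reference point of that cluster and its real part. All points of fjord $a$, and its centroid, lie within $O(\epsilon_a)$ of $i\vartheta_a$. By (11) the fjords eventually keep their order, and we number them so that $\delta_a=\vartheta_{a+1}-\vartheta_a>0$ and $\vartheta_{a+n}=\vartheta_a+2\pi$. For distinct fjords in one period, the distance $\delta_{ab}$ between $\vartheta_a$ and $\vartheta_b$ modulo $2\pi$ satisfies $\delta_{ab}\gg\epsilon_a+\epsilon_b$.

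Next we find the positions of the fjords. Following Ref. [8], we use the constants

$$y_a=m_a^{-1}\operatorname{Im}\sum_{j\in a}\gamma_j^*\beta_j ,$$

from which the self-interaction of the fjord drops out because it is real. Let $A(\vartheta)=\operatorname{Im}L(i\vartheta)$, the periodic function equal to $(\pi-\vartheta)/2$ on $(0,2\pi)$. Then, exactly,

$$y_a=\vartheta_a\cos\phi-\tau\sin\phi+\sum_{b\ne a}m_bA(\vartheta_a-\vartheta_b)-R_a, \tag{12}$$

where

$$R_a=\kappa_a\sin\phi+\sum_{b\ne a}m_b\eta_{ab},$$

$$\eta_{ab}=-\eta_{ba}=A(\vartheta_a-\vartheta_b)-\operatorname{Im}\sum_{j\in a,\,k\in b}\frac{\gamma_j^*\gamma_k}{m_am_b}L(\zeta_j+\zeta_k^*).$$

The thin fingers are governed by the small terms $R_a$, so we need these accurately. Define the field of fjord $b$ by

$$H_b(\vartheta)=A(\vartheta-\vartheta_b)-\operatorname{Im}\sum_{k\in b}\frac{\gamma_k}{m_be^{i\phi}}L(i\vartheta+\zeta_k^*).$$

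We expand $L$ about $i(\vartheta_a-\vartheta_b)$ or $i(\vartheta-\vartheta_b)$, using (4) and $\operatorname{Im}L'(i\vartheta)=-\frac12\cot(\vartheta/2)$. This gives

$$\eta_{ab}=\frac{\kappa_a+\kappa_b}2\cot\frac{\vartheta_a-\vartheta_b}2+O\Big(\frac{(\epsilon_a+\epsilon_b)^2}{\delta_{ab}^2}\Big), \tag{13}$$

$$\eta_{ab}=H_b(\vartheta_a)+O\Big(\frac{\epsilon_a}{\delta_{ab}}\Big),\qquad H_b'(\vartheta)=-\frac{\kappa_b+o(\epsilon_b)}{4\sin^2[(\vartheta-\vartheta_b)/2]}. \tag{14}$$

The last formula holds when the distance from $\vartheta$ to $\vartheta_b+2\pi\mathbb Z$ is much larger than $\epsilon_b$. By (13), $R_a\to0$.

Put $\mu=\cos\phi-M/2=\lambda\cos\phi$. The difference of two consecutive equations (12) is

$$\mu\delta_a-(R_{a+1}-R_a)=w_a,\qquad w_a\equiv y_{a+1}-y_a-\frac\pi2(m_a+m_{a+1}). \tag{15}$$

All $\zeta_k-i\vartheta_1$ are bounded, so multiplying (9) by $e^{i\phi}$ gives

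$$(2e^{i\phi}-M)\tau-iM\vartheta_1=2te^{i\phi}+O(1).$$

The real part is $\lambda\tau=t+O(1)$, which forces $\lambda>0$. Equation (15) now gives $\mu\delta_a\to w_a\ge0$ and $\sum_aw_a=2\pi\mu$. In particular, a block contains at most $n$ fjords.

Since the $\delta_a$ converge, the last $O(1)$ term converges too. Consequently $f(\zeta+i\vartheta_1,t)-Ut(1+i\tan\phi)$ tends to a map of the form (2) with all singularities on the axis, which is a steady multifinger solution (compare Ref. [10]). Between its singularities, $\operatorname{Im}(e^{-i\phi}f)$ grows along the axis at the rate $\mu$. So $w_a$ is the asymptotic width of finger $a$, measured perpendicular to its direction of motion.

We define the bottom of fjord $a$ as the image of the points $\zeta=i\theta$ with $|\theta-\vartheta_a|\le K\epsilon_a$, where $K$ is a large constant. There $d(i\theta,\zeta_b)\asymp d(\zeta_a,\zeta_b)$ for all $b$, so $x$ is bounded by (10). On the remaining arcs, which are the fingers,

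$$\partial_\theta^2\operatorname{Re}f(i\theta)=-\sum_b\frac{m_b[\cos\phi+O(1/K)]}{4\sin^2[(\theta-\vartheta_b)/2]}<0 .$$

Let $\omega_a=(\vartheta_a+\vartheta_{a+1})/2$. On finger $a$ we have $d(i\theta,\zeta_b)\lesssim d(i\omega_a,\zeta_b)$, and hence the maximum of $x$ there satisfies

$$\frac{X_a}{\cos\phi}=T+\sum_bm_b\ln d(i\omega_a,\zeta_b)+O(1),\qquad T\equiv\frac{\tau}{\cos\phi}. \tag{16}$$

Comparison with (10) at $\zeta_a$ gives $X_a\ge m_a\cos\phi\,\ln(\delta_a/\epsilon_a)-O(1)\to\infty$. The maximum is thus interior, and by concavity it is the only tip. If $w_a>0$, the logarithms in (16) are bounded, which proves the first half of (3).

For the thin fingers we need a virial identity. Let $B$ be a block with at least two fjords. By (15),

$$\mu\vartheta_a-R_a\ \text{ is the same for all }a\in B. \tag{17}$$

For a run $I\subset B$, let $M_I$ be the sum of its $m_a$, let $\epsilon_I$ be its largest $\epsilon_a$, and let $D_I$ be the diameter of its $\vartheta_a$. Along a sequence of times, call $I$ *isolated* if it has at least two fjords and $D_I\ll\delta_{ab}$ for all $a\in I$ and $b\notin I$. The block itself is isolated, since $D_B\to0$ while the other fjords stay at a finite distance.

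For an isolated run, let $\bar\vartheta$ be the mean of its $\vartheta_a$ with weights $m_a$, and put $V_I=\sum_{a\in I}m_a(\vartheta_a-\bar\vartheta)^2\asymp D_I^2$. Multiply (17) by $m_a(\vartheta_a-\bar\vartheta)$ and sum over $I$. For pairs inside $I$ we use antisymmetry and (13). For $b\notin I$ we use (14) and the mean value theorem. The result is

$$(\mu+Q_I)V_I=\sum_{a<b\text{ in }I}m_am_b(\kappa_a+\kappa_b)+o(\epsilon_I), \tag{18}$$

$$Q_I=\sum_{b\notin I}\frac{m_b[\kappa_b+o(\epsilon_b)]}{4\sin^2[(\bar\vartheta-\vartheta_b)/2]} .$$

The terms $\kappa_a\sin\phi$ and the errors in (14) contribute $O(D_I\epsilon_I)$ and $O(D_I\epsilon_I/\delta_{ab})$, which are both $o(\epsilon_I)$.

For $I=B$ we have $Q_B\to0$, so $D_B^2\lesssim\epsilon_B$ whatever the signs of the $\kappa_a$. With $\ell_a=\ln(1/\epsilon_a)$, Eq. (10) at $\zeta_a$ reads

$$T=m_a\ell_a+\sum_{b\in B,\,b\ne a}m_b\ln(1/\delta_{ab})+O(1). \tag{19}$$

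Since $\delta_{ab}/\epsilon_a\to\infty$, it follows that $M_B\ln(1/\epsilon_B)-T\to+\infty$. For any thin finger in $B$, Eq. (16) then gives

$$\frac{X_a}{\cos\phi}-\frac T2\le\frac T2+M_B\ln D_B+O(1)\le\frac{T-M_B\ln(1/\epsilon_B)}2+O(1)\to-\infty .$$

This completes the proof of (A).

To prove (B), we first show that in a block of tapered fjords

$$\delta_a^2\asymp\max(\epsilon_a,\epsilon_{a+1}). \tag{20}$$

It suffices to work along sequences of times on which all ratios among the $\delta_c^2$ and $\epsilon_c$ of the block converge in $[0,\infty]$. For each gap $c$ of the block, let $I(c)$ be the maximal run that contains $c$ and $c+1$ and whose gaps are $O(\delta_c)$. It is isolated and has diameter $\asymp\delta_c$.

Every isolated run satisfies $\epsilon_I\asymp D_I^2$, by downward induction on its size. Suppose this holds for all larger isolated runs. For $b\in B\setminus I$, let $c$ be a gap of the largest order between $b$ and $I$. Then $I(c)$ contains both $b$ and $I$, so $\epsilon_b\lesssim\delta_c^2\asymp(\bar\vartheta-\vartheta_b)^2$. Because the fjords are tapered, this gives $-o(1)\le Q_I\le O(1)$, and the right side of (18) is $\asymp\epsilon_I$. The induction is complete. Applied to $I(a)$, it shows that $\max(\epsilon_a,\epsilon_{a+1})\lesssim\delta_a^2$.

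Suppose now that $\epsilon_a$ and $\epsilon_{a+1}$ are both $o(\delta_a^2)$. Let $I_-$ and $I_+$ be the maximal runs with gaps $o(\delta_a)$ that end at $a$ and start at $a+1$, respectively. Each is a single fjord or is isolated, so $\epsilon_{I_\pm}=o(\delta_a^2)$. Averaging (17) over each of them with weights $m_c$, we obtain

$$\mu\delta_a(1+o(1))=\langle R\rangle_{I_+}-\langle R\rangle_{I_-}.$$

On the right, the interactions within each run cancel. Those between the two runs, and the terms $\kappa_c\sin\phi$, are $o(\delta_a)$. By (14), any other fjord $b$ contributes

$$m_b\big(\langle H_b\rangle_{I_+}-\langle H_b\rangle_{I_-}\big)+o(\delta_a).$$

Across the two runs, $H_b$ is decreasing if $b\in B$ and has slope $o(1)$ if $b\notin B$. The right side is therefore at most $o(\delta_a)$. This contradiction proves (20).

Write $[a,b]$ for the run with ends $a$ and $b$, in either order. Since $\delta_{ab}$ is comparable to the largest gap in $[a,b]$, Eqs. (19) and (20) give

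$$m_a\ell_a+\sum_{b\in I}m_b\min_{c\in[a,b]}\ell_c=T_I+O(1)\qquad(a\in I), \tag{21}$$

with $I=B$ and $T_B=2T$.

Any system of this form can be solved recursively. Let $p$ have the largest weight in $I$, and let $\ell_*=\min_I\ell_c>0$. The equation at the minimizing index gives $T_I\le(m_p+M_I)\ell_*+O(1)$. The equation at $p$ gives $T_I\ge m_p\ell_p+M_I\ell_*-O(1)$. Therefore

$$\ell_p=\ell_*+O(1)=\frac{T_I}{m_p+M_I}+O(1).$$

Let $I'$ be the part of $I$ on one side of $p$. For $a\in I'$ and $b\in I\setminus I'$, the minimum in (21) is $\ell_p+O(1)$. So (21) holds on $I'$ with $T_{I'}=(m_p+M_{I'})\ell_p$. Along the chain defined in (B), this yields

$$\ell_{p_r}=\frac{2T}{g_0+M_0}\prod_{i=1}^r\frac{g_{i-1}+M_i}{g_i+M_i}+O(1).$$

For $b\in B$, Eq. (20) shows that $-2\ln d(i\omega_a,\zeta_b)$ is, up to $O(1)$, the minimum of $\ell_c$ over $[p_r,b]\cup\{a,a+1\}$. Since $a$ and $a+1$ belong to $I_r$, this equals the minimum over $[p_r,b]$ up to $O(1)$. Inserting (21) for $I=B$, taken at the index $p_r$, into (16), we find

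$$X_a=\tfrac12g_r\ell_{p_r}\cos\phi+O(1),$$

which is (5). The occurrence of every ratio will follow from (C).

We turn to the positive class, where $\phi=0$ and each fjord is a single cluster. On finger $a$, Eqs. (2) and (12) give

$$\operatorname{Im}f(i\theta)=y_a+\frac\pi2m_a+\lambda(\theta-\vartheta_a)+O(1/K)+o(1). \tag{22}$$

An ordinate interior to a strip therefore belongs to a fjord bottom, for $K$ large enough and all large $t$. An ordinate outside the strips corresponds to a value of $\theta$ at a finite distance from all $\vartheta_b$. This proves the statements about $h$ in (C).

The contribution of the other fjords to $Y_j$ varies only by $o(1)$ across fjord $a$. Hence, for $j\in a$,

$$Y_j=y_a+\sum_{k\in a}\gamma_kA_{jk}+o(1),\qquad A_{jk}=\arg(\zeta_j+\zeta_k^*).$$

The $A_{jk}$ are antisymmetric. They stay away from $\pm\pi/2$, because hyperbolic distances within a cluster are bounded. Summing over a nonempty proper subset $S$ of the fjord, of total weight $\gamma_S$, gives

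$$\Big|\sum_{j\in S}\gamma_j(Y_j-y_a)\Big|<\frac\pi2\gamma_S(m_a-\gamma_S). \tag{23}$$

We show that only one periodic partition of the singularities satisfies both (23) and $w_a\ge0$. Taking $S=\{j\}$ places each $Y_j$ inside its own strip, so the groups are consecutive in the order of the $Y_j$. Define $z_j$, up to a constant, by

$$z_{j+1}-z_j=Y_{j+1}-Y_j-\frac\pi2(\gamma_j+\gamma_{j+1}).$$

The bracket in (6) is then $\langle z\rangle_{j+1,q}-\langle z\rangle_{p,j}$. The means of $z$ over successive groups increase by $w_a\ge0$. By (23), the mean over a proper initial segment of a group exceeds the group mean, and the mean over a proper final segment is below it.

If $j$ and $j+1$ lie in one group, choosing $p$ and $q$ as its ends shows that $W_j<0$. If $j$ is the last member of group $a$, the minimum in (6) is attained on the whole groups $a$ and $a+1$, so $W_j=w_a$. This proves both the uniqueness and the rule (6).

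At fixed distinct $\epsilon_j$, the map from the $\theta_j$ to the $Y_j$ is the identity plus a bounded continuous map of $\mathbb R^N$. By Brouwer's theorem it is onto. We may thus prescribe $Y_{j+1}-Y_j=\pi(\gamma_j+\gamma_{j+1})/2$ for $1\le j<N$, which produces a single block of $N$ fjords. For weights proportional to $(1,s,\dots,s)$ with $0<s\le1$, the first thin finger has

$$\rho=\frac1{2+(N-1)s}.$$

These values cover $(0,1/2)$, which finishes the proof of (B).

For the probabilities, consider a group of $k$ singularities. In the variables $\gamma_j(Y_j-y_a)$, the inequalities (23) describe the interior of a zonotope. It is the sum of the centered segments $\pi\gamma_i\gamma_j(\mathbf e_i-\mathbf e_j)$ over pairs in the group. Its volume in $k-1$ of these coordinates is the sum over spanning trees of the products of the edge weights $\pi\gamma_i\gamma_j$. By the weighted Cayley formula this is $\pi^{k-1}m_a^{k-2}\prod_j\gamma_j$ [11]. The group therefore contributes $(\pi m_a)^{k-1}dy_a$ to the volume in the $Y_j$.

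The placements of $n$ labeled nonoverlapping strips on the circle have volume $2\pi(2\pi\lambda)^{n-1}$. The forest version of Cayley's formula [11] states that the sum of $\prod_am_a^{|a|-1}$, over partitions of the $N$ labels into $n$ groups, is $\binom{N-1}{n-1}\Gamma^{N-n}$. Thin fingers occur only on a null set. Dividing by $(2\pi)^N$ gives (7), and (C) is proved.

Formula (6) is a form of the min-max rule of isotonic regression [12]. The binomial law is the one that Marckert and Varin [13] found for models of mass dispersion on a circle.

It remains to prove (D). Equation (1) gives $\partial_th=1/\operatorname{Re}f'<U$, which is the second bound in (8). For the first we use a Baiocchi-type potential, as in the variational theory of Hele-Shaw flows [14]. Fix $t$. In the fluid, let

$$\Psi(z)=\lambda\operatorname{Re}\zeta+\frac12\sum_k\gamma_k\ln\left|\frac{1-e^{-\zeta-\zeta_k^*}}{e^{-\zeta}-e^{-\zeta_k}}\right|,\qquad \zeta=f^{-1}(z),$$

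and set $\Psi=0$ elsewhere. The logarithms are Green's functions of the unit disk in the variable $e^{-\zeta}$, so they are positive. The maximum principle gives $\operatorname{Re}\zeta\ge x-h_{\max}$. Thus $\Psi\ge0$ and $\Psi\ge\lambda(x-h_{\max})$.

On the interface $\Psi$ vanishes, and its derivative with respect to $\operatorname{Re}\zeta$ equals $\operatorname{Re}f'$. Its normal derivative times arc length is therefore $dy$. If $\chi$ is the indicator function of the fluid, then in the sense of distributions

$$\nabla^2\Psi=\partial_x\chi-\pi\sum_j\gamma_j\,\delta^{(2)}(z-\beta_j),$$

with translates included. It follows that $u=\int_{-\infty}^x\Psi\,dx'$ is continuous and nonnegative, vanishes outside the fluid, and satisfies

$$\nabla^2u=\chi-\pi\sum_j\gamma_j\,\delta(y-Y_j)\qquad(x>x_0). \tag{24}$$

We compare $u$ with a function of $y$ alone. On the strip of fjord $a$, with lower edge $y_-$, let

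$$u_0(y)=\tfrac12(y-y_-)^2-\pi\sum_{j\in a}\gamma_j\max(y-Y_j,0).$$

By the definitions of $m_a$ and $y_a$, both $u_0$ and $u_0'$ vanish at the two edges. Since $u_0''\le1$, we get $2u_0\le\pi^2m_a^2/4\le\pi^2(1-\lambda)^2$. Now apply (23) to $S=\{j\in a:Y_j<y\}$, noting that both of its sides vanish if $S$ is empty or the whole fjord. This gives

$$u_0\ge\tfrac12(y-y_--\pi\gamma_S)^2\ge0 .$$

Put $x_1=h_{\max}+\pi(1-\lambda)\sqrt{2/\lambda}$. The lower bound on $\Psi$ gives $u(x_1,y)\ge\pi^2(1-\lambda)^2\ge2u_0(y)$. If $x_1\le x_0$, the first bound in (8) is immediate. Otherwise, consider the rectangle in which $x_0<x<x_1$ and $y$ ranges over the strips of one block. On it define the reflected sum

$$v(x,y)=u(x,y)+u(x_0+x_1-x,y)-2u_0(y).$$

The line sources in (24) cancel those of $u_0''$, and $\chi\le1$, so $v$ is superharmonic. It is nonnegative on all four sides and positive at the corners. Hence $v>0$ inside.

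On the line $x=(x_0+x_1)/2$ this says that $u>u_0\ge0$, so these points lie in the fluid. Therefore $h\le(x_0+x_1)/2$ across the block, including its edges by continuity. This is (8). For $\lambda\ge1/2$ we have $Ut/2\le t$, and the bound on the lead follows.

Finally, let $\lambda<1/2$. Choose $\gamma_1<\gamma_2$ with

$$\gamma_1+\gamma_2=2(1-\lambda),\qquad \rho=\frac{\gamma_2}{\gamma_1+2\gamma_2}>\lambda,$$

and take an initial condition with $Y_2-Y_1=\pi\Gamma/2$. By (B) its thin finger advances at the velocity $\rho/\lambda>1$. By (22) the tip lies between $Y_1$ and $Y_2$ at large times, while $h(Y_j,t)<\operatorname{Re}\beta_j$ always. Any prescribed lead is thus exceeded at some finite time by a local maximum of $h$ in $(Y_1,Y_2)$. By continuous dependence, the same holds for all sufficiently close initial conditions.

Now $\partial(Y_2-Y_1)/\partial\theta_2=1+\Gamma\operatorname{Re}L'(\zeta_2+\zeta_1^*)>0$. So a nonempty open set of these nearby initial conditions has $0<Y_2-Y_1<\pi\Gamma/2$, and hence $W_1<0$. For them the two singularities form one fjord, whose strip contains $[Y_1,Y_2]$ in its interior. The second finger freezes, and the solution tends to the single Saffman-Taylor finger. This proves (D).

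In summary: (i) no global logarithmic solution has a finger with asymptotic velocity strictly between $U/2$ and $U$; (ii) with positive weights, the fate and velocity of every finger follow from Eqs. (5) and (6), and the basin of the single finger has relative measure $(1-\lambda)^{N-1}$ in the conserved ordinates; (iii) over the whole positive class, the threshold for eliminating a finger after an arbitrarily long period of gain on the mean interface, from a compact set of initial conditions, is $\lambda_c=1/2$, in place of the value $1/3$ of the symmetric model.

The results have three limits. We have not decided which initial conditions with complex weights are global. For blocks that contain a fjord which is not tapered, we have proved only the bound (3), and not a formula for the velocity. Also, (8) allows bounded episodes of growth by a losing finger, which the instantaneous criterion of Ref. [6] may register.

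The threshold coincides with the width selected by small surface tension, but here it comes from a reflection about the midpoint of the fjord, and it selects no width. It does show that the obstruction found in Ref. [6] at $\lambda=1/2$ persists without symmetry and for any number of logarithms of positive weight. Starting closer to a separatrix cannot increase the lead of a losing finger beyond the fixed bound (8).
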